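\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=0pt}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}
\newcommand{\no}{\varnothing}
\newcommand{\half}{\tfrac12}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}

\title{Forbidden minors for arbitrary constraint matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

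\begin{document}
\maketitle

\begin{abstract}
A constraint matroid is a graphic matroid with a list of subsets, called colours. It is realisable if every colour is connected in some one graph representing the matroid. Carmesin found the obstructions to realisability for $3$-connected matroids. Turner recently gave a list for connected matroids, under an extra hypothesis called colour-completeness. We determine exactly the minor-minimal unrealisable connected constraint matroids, with no hypothesis on the colours. There are finitely many sporadic ones and three explicit infinite families. The classification corrects Turner's list, and gives a negative answer to a question of Carmesin about two colours.

We then remove the connectivity hypothesis too, and characterise the realisability of arbitrary constraint matroids by forbidden minors.
\end{abstract}

\section{Introduction}
Tutte characterised the cycle matroids of graphs by five excluded minors~\cite{tutte}, and Whitney described all graphs with a given cycle matroid~\cite{whitney}. We study when one of these graphs makes some prescribed edge sets connected.

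\begin{dfn}[\cite{carmIII,turner}]
A \emph{constraint matroid} $(M,c)$ is a graphic matroid $M$ with a finite list $c$ of subsets of $E(M)$, called \emph{colours}. A \emph{graph for $M$} is a graph with cycle matroid $M$. A \emph{realisation} of $(M,c)$ is a graph for $M$ in which each colour is a connected, possibly empty, set of edges.
\end{dfn}

Such constraints arise for the dual matroid of a $2$-complex that is to be embedded in $3$-space~\cite{carmIV}. Following Turner~\cite{turner}, we form \emph{(constraint) minors} by three operations: contracting an element, forgetting a colour, and merging two parallel elements into one that carries the colours of both. All three preserve realisability, and merging also preserves unrealisability. An \emph{obstruction} is an unrealisable connected constraint matroid whose proper connected minors are all realisable. Obstructions are simple.

In a loopless graph, an edge set is connected if and only if its matroid closure is. Moreover, the closure of a colour determines its closure in every minor. So whether $(M,c)$ is an obstruction depends only on the closures of the colours. We call two constraint matroids \emph{equivalent} if they become isomorphic when all colours are replaced by their closures.

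\begin{thm}[Carmesin 2017 \cite{carmIII}]\label{thm:carm}
Every unrealisable $3$-connected constraint matroid has a minor equivalent to one of the following, each with one colour: $K_4$ with two disjoint edges coloured; the wheel with four spokes with two disjoint rim edges coloured; the prism with both triangles coloured.\footnote{Appendix~\ref{app} translates Carmesin's operations into ours. In \cite[Theorem 1.1]{carmIII} the same list is claimed for all graphic matroids with one colour. That is too strong: the triskelion with three chords (Section~\ref{sec:neck}) has one colour, is series-parallel and is unrealisable. We use only the $3$-connected statement.}
\end{thm}

The closest earlier result is \cite[Theorem 1.3]{turner}. It concerns connected constraint matroids that are \emph{colour-complete}, meaning that each side of each totally-nested $2$-separation is a colour. It states that such a constraint matroid is realisable unless it has a minor from Theorem~\ref{thm:carm}, one of three `unbalanced hexagons', an unrealisable diatom or an unrealisable radiolarian. Here a \emph{diatom} is a bond of size at least three with each edge subdivided at most once, and a \emph{radiolarian} is a circuit with some edges replaced by diatoms. The theorem does not say which colourings of diatoms and radiolarians have to be forbidden.

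Our first main result drops colour-completeness and identifies every obstruction, colouring included. The families are defined in Sections~\ref{sec:theta} and~\ref{sec:neck}.

\begin{thm}\label{thm:main}
Up to equivalence, the obstructions are precisely:
\begin{enumerate}
\item the three constraint matroids of Theorem~\ref{thm:carm}, the six tetrahedra and the finitely many triskelia;
\item the odd diatoms;
\item the tangled thetas; and
\item the necklaces.
\end{enumerate}
Hence a connected constraint matroid is realisable if and only if it has no minor equivalent to one of these.
\end{thm}

One of the tangled thetas shows that the list in \cite[Theorem 1.3]{turner} is incomplete even for colour-complete constraint matroids (Example~\ref{eg:missing}). We therefore do not use any result of~\cite{turner}, although we use several of its ideas. Carmesin asked whether finitely many excluded minors suffice when there are two colours \cite[Section 5]{carmIII}. The odd diatoms show that they do not (Corollary~\ref{cor:two}).

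For disconnected matroids, Turner suggests that a neat characterisation is unlikely to exist \cite[Appendix C]{turner}. Our second main result is a characterisation with no hypothesis at all.

\begin{thm}\label{thm:general}
A constraint matroid is realisable if and only if it has no minor that is:
\begin{enumerate}
\item a tethered obstruction; or
\item a tethered rainbow; or
\item a double triangle.
\end{enumerate}
\end{thm}

These are defined in Section~\ref{sec:disc}. Apart from loops and coloops, a tethered obstruction consists of one of the matroids of Theorem~\ref{thm:main}, and a double triangle consists of two triangles. A rainbow comes from a minimal cover of the vertices of a $2$-connected graph by non-separating independent sets. Rainbows cannot be dispensed with: every simple $2$-connected graph, together with one loop, carries an excluded minor (Proposition~\ref{prop:rainbow}). Unlike the list in Theorem~\ref{thm:main}, the list in Theorem~\ref{thm:general} is not an antichain, and we do not determine all of its minimal members.

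The proof of Theorem~\ref{thm:main} starts from a local criterion for realisability in terms of the Tutte decomposition (Section~\ref{sec:local}). In Section~\ref{sec:verify} we use it to check that the listed constraint matroids are obstructions. For the converse, Section~\ref{sec:tools} develops tools for shrinking one side of a $2$-separation and settles the case of one colour. Sections~\ref{sec:circ} and~\ref{sec:hinge} treat the two ways in which the criterion can fail, the first by means of the forbidden submatrices for the circular-ones property. Section~\ref{sec:done} assembles the proof, and Section~\ref{sec:disc} proves Theorem~\ref{thm:general}.

Matroid terminology follows Oxley~\cite{oxley}. Elements are also called \emph{edges}, and a vertex \emph{sees} a colour if it is incident with an edge of that colour. A constraint matroid is \emph{listed} if it is equivalent to one of those in Theorem~\ref{thm:main}.

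\section{Thetas and tetrahedra}\label{sec:theta}
We describe constraint matroids by coloured graphs. We write, for instance, $[f|fg|\no]$ for a path with three edges, of which the first has colour $f$, the second has colours $f$ and $g$, and the third is colourless. The inner vertices of such paths will have degree two, so reordering their edges does not change the matroid. A \emph{theta} consists of at least three internally disjoint paths with the same two ends. An edge joining the ends of a longer path is a \emph{chord}.

\begin{dfn}[Odd diatom]
Take colours $f_i$ for $i\in\Z_k$, where $k\ge2$. For each $i$ take either exactly one path $[f_if_{i+1}|\no]$, or one or more paths $[f_i|f_{i+1}]$. The second option must be chosen for an odd number of indices $i$. A theta formed by these paths and at most one colourless chord is an \emph{odd diatom}.
\end{dfn}

In several definitions each colour has a \emph{type}, either \emph{short} or \emph{long}. Given the types, put
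\[
P_{fg}=\begin{cases}[f|g]&\text{if $f$ and $g$ have the same type,}\\ [fg|\no]&\text{otherwise.}\end{cases}
\]
For three colours $f,g,h$, let $Q$ be the path with edges $e_f,e_g,e_h$ in which each short colour $p$ colours just $e_p$, and each long colour $p$ colours just the two edges other than $e_p$.

\begin{dfn}[Tangled theta]\label{dfn:tangled}
A \emph{tangled theta} is a theta formed by at most one colourless chord together with either:
\begin{enumerate}
\item the three paths $[f|fg|g|\no]$, $[f|\no]$ and $[g|\no]$; or
\item for three colours $f,g,h$ with given types, at least one copy of $Q$ and any number of copies of $P_{fg}$, $P_{fh}$ and $P_{gh}$, such that each short colour appears on exactly two of the paths and each long colour on at least two.
\end{enumerate}
\end{dfn}

When all three colours are short, (ii) gives Turner's obstruction $\mathrm{Hex}$.

\begin{dfn}[Tetrahedra]
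The \emph{tetrahedra} are the following coloured subdivisions of the complete graph on $\{x,y,z,w\}$.
\[
\begin{array}{c|cccccc}
 & xy & xz & xw & yz & yw & zw\\\hline
T_1 & [f|\no] & [f|\no] & \no & [f|\no] & \no & \no\\
T_2 & [fg|\no] & f & \no & \no & g & \no\\
T_3 & [f|g] & f & g & \no & \no & \no\\
T_4 & [fg|\no] & [fg|\no] & \no & g & g & g\\
T_5 & [f|g] & [f|g] & \no & fg & g & g\\
T_6 & [f|g] & [f|g] & [f|g] & fg & fg & fg
\end{array}
\]
\end{dfn}

\section{Necklaces and triskelia}\label{sec:neck}
In a graph with two terminals, a colour is \emph{absent} if it colours no edge, \emph{strong} if it contains a path between the terminals, and \emph{weak} otherwise.

\begin{dfn}[Pearl]
Let $f$ and $g$ be colours with given types. The path $P_{fg}$ with a chord is a \emph{pearl} for $f$ and $g$. If both colours are long, then the following are also pearls:
\begin{enumerate}
\item two or more copies of $[f|g]$ in parallel, with or without a chord;
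\item the \emph{diamond}, which consists of two copies of $[f|g]$ in parallel and a \emph{crossbar} joining their middle vertices.
\end{enumerate}
The terminals are the ends of the paths, and all $f$-edges meet the same terminal. Chords and crossbars carry neither $f$ nor $g$.
\end{dfn}

\begin{dfn}[Necklace]
Take colours $f_i$ for $i\in\Z_k$, where $k\ge2$, with arbitrary types. A \emph{necklace} is formed by joining an edge $B_\infty$ and pieces $B_i$, $i\in\Z_k$, in a cycle, subject to the following.
\begin{enumerate}
\item Each $B_i$ is a pearl for $f_{i-1}$ and $f_i$, or an edge which, of these two colours, carries just the short ones. If $k=2$, there is at least one pearl.
\item In each piece other than $B_i$ and $B_{i+1}$, including $B_\infty$, the colour $f_i$ is absent if it is short and strong if it is long.
\end{enumerate}
\end{dfn}

\begin{dfn}[Triskelion]
Join three two-edge paths $a_ib_i$, $i=1,2,3$, in a cycle, and let $f=\{a_1,a_2,a_3\}$. A \emph{triskelion} arises by giving each of these three parts exactly one \emph{tie}. The tie of the $i$th part is a chord, which is added to that part; or a new colour $\{a_i,b_i\}$; or a new colour that is absent from the $i$th part and strong in the other two.
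\end{dfn}

\section{Preliminaries: networks and torsos}
A \emph{network} $N$ is given by a connected graphic matroid $N^+$ with at least two elements, a distinguished element $r$, and a colouring of the other elements. A \emph{graph for $N$} is obtained from a graph for $N^+$ by deleting $r$. The ends of $r$ are its \emph{terminals} and the other vertices are \emph{inner}. The \emph{state} $f(N)$ of a colour $f$ is $0$, $\half$ or $1$ as $f$ is absent, weak or strong. This does not depend on the graph.

We call $N$ a \emph{bead} if $N^+\backslash r$ is connected, and a \emph{lobe} if $N^+/r$ is connected. A single edge is both. Every network is a parallel composition of lobes, and a parallel composition of two or more networks is a bead. A lobe is \emph{proper} if it is not a single edge. Its terminals are then non-adjacent, and its inner vertices induce a connected graph.

The \emph{Tutte decomposition} of a connected matroid $M$ with at least three elements expresses it uniquely as a tree of $2$-sums of circuits, bonds and $3$-connected matroids, with no two circuits and no two bonds adjacent~\cite{CE}. Here circuits and bonds have at least three elements, and $3$-connected matroids at least four. We insert a bond of size two between any two adjacent parts that are not bonds. We then call the bonds \emph{hinges}, and reserve the word \emph{torso} for the other parts.

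Each edge $e$ of a part stands for a network $B_e$, its \emph{branch}. The edge is \emph{real} if $B_e=\{e\}$. We write $f(e)$ for $f(B_e)$, and call $e$ absent, weak or strong for $f$ accordingly. We use the following standard consequences of the uniqueness of the decomposition and of Whitney's theorem~\cite{whitney}.
\begin{itemize}[itemsep=0pt]
\item The graphs for $M$ arise by choosing a graph for each part and performing each $2$-sum in either of the two ways. A $3$-connected torso has only one graph.
\item The branches of a circular torso are beads. Conversely, if beads are substituted for the edges of a circuit of length at least three, or networks for the edges of a $3$-connected graph, then that circuit or graph is a torso with those branches.
\item The branches of a hinge are lobes. Lobes whose parallel composition is $M$ form a hinge exactly when there are at least three of them, or there are two, both proper and at least one a bead.
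\item If $M$ is the parallel composition of two networks, one of them a bead, then every graph for $M$ is a parallel composition of graphs for them.
\item For a proper lobe $L$, the element $r$ lies in a torso of $L^+$, the \emph{first torso} of $L$. It is $3$-connected exactly when $L$ is a bead.
\end{itemize}

An edge $uv$ of a simple $2$-connected graph $G$ is \emph{contractible} if $M(G)/uv$ is connected, that is, if $G-u-v$ is connected.

\begin{lem}[folklore]\label{lem:contractible}
Every vertex $v$ of a simple $2$-connected graph $G$ is incident with at least two contractible edges.
\end{lem}
\begin{proof}
If $G-v$ has no cutvertex, every edge at $v$ is contractible. Otherwise $G-v$ has at least two end-blocks, and each contains a neighbour of $v$ that is not a cutvertex of $G-v$.
\end{proof}

\section{Connected constraint matroids: a local criterion}\label{sec:local}
This section recasts the analysis in \cite[Sections 3 and 6]{turner}, from which we take the distinction between weak and strong colours and the use of a signed graph.

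\subsection{Fitting a colour}
\begin{dfn}
Let $H$ be a simple graph whose edges stand for networks. We say that $H$ \emph{fits} a colour $f$ if it has a connected subgraph, called a \emph{core}, whose edges are exactly the strong edges and which contains an end of each weak edge. A core may be a single vertex. A \emph{rounding} of $f$ is a set consisting of all the strong edges and some of the weak edges.
\end{dfn}

\begin{obs}\label{obs:round}
If $H$ fits $f$, then all roundings of $f$ are connected. The converse holds unless there is no strong edge and the weak edges form a triangle.
\end{obs}
\begin{proof}
The first statement is clear. Suppose that all roundings are connected. If there are strong edges, they form a core. Otherwise the weak edges are pairwise adjacent, so they form a star or a triangle.
\end{proof}

A graph for a network is \emph{tame} for a weak colour $f$ if $f$ is connected in it and exactly one terminal sees $f$.

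\begin{lem}\label{lem:nec}
Let $f$ be connected in a graph $G$ for $M$.
\begin{enumerate}
\item If $G$ arises from $H$ by substituting graphs for networks, then $H$ fits $f$. The set $X$ of vertices of $H$ that see $f$ in $G$, if non-empty, is the vertex set of a core.
\item Let $M$ be the parallel composition of two networks, one of them a bead, and let $f$ be weak in both. Then the graphs induced on them are tame for $f$, at the same terminal.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $X$ is empty, there is no strong edge and at most one weak edge. Otherwise strong edges have both ends in $X$, weak edges have at least one, and an $f$-path between vertices of $X$ traces a path of strong edges.

(ii) As $f$ meets both networks, some terminal sees it. If both did, an $f$-path between them would make $f$ strong in one network. So the two parts of $f$ share exactly one vertex, and both are connected.
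\end{proof}

\subsection{Anchors and frustration}
Let $L$ be a lobe in which $f$ is weak, and let $H$ be a graph for its first torso. Regard $r$ as weak for $f$, and suppose that $H$ fits $f$. Then the core is unique: it consists of the strong edges, or else it is the common end of $r$ and another weak edge. As $f$ is not strong in $L$, the core contains exactly one end of $r$. We call this end the \emph{anchor} of $f$.

If a graph for $L$ is tame for $f$, then the induced graph $H$ fits $f$, and the anchor is the terminal that sees $f$. To see this, substitute $[f|\no]$ for $r$ and apply Lemma~\ref{lem:nec}(i).

Let $f$ and $g$ be weak in $L$. We say that $L$ \emph{unites} them if some $H$ fits both with equal anchors, and \emph{splits} them if some $H$ fits both with distinct anchors.

\begin{lem}\label{lem:rigid}
No lobe both unites and splits $f$ and $g$.
\end{lem}
\begin{proof}
If the first torso is $3$-connected, then $H$ is unique. Let it be a circuit, and let $H$ fit both colours. Read from the anchor, the states of a colour along the path $H-r$ are some $1$s, then at most one $\half$, then some $0$s. This sequence is not constant, since it has at least two terms and the colour is weak in $L$. So the anchors differ if and only if there are edges $a,b\ne r$ with $f(a)>f(b)$ and $g(a)<g(b)$. This condition does not depend on $H$.
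\end{proof}

Two lobes \emph{agree} on $f,g$ if both unite them or both split them. We record one special case.

\begin{obs}\label{obs:series}
Let $L$ be the series composition of beads $B$ and $B'$ with $f(B)\ne f(B')$ and $g(B)\ne g(B')$. Then $L$ unites $f$ and $g$ if $f(B)-f(B')$ and $g(B)-g(B')$ have the same sign, and splits them otherwise.\qed
\end{obs}

A colour is \emph{loose} at a hinge if it is strong in none of its lobes and weak in at least two. The \emph{frustration graph} of the hinge is a signed multigraph on the loose colours. It has a positive edge $fg$ for each lobe that unites $f$ and $g$, and a negative edge $fg$ for each lobe that splits them. A cycle in it, possibly of length two, is \emph{odd} if it has an odd number of negative edges. The hinge is \emph{frustrated} if there is an odd cycle. A torso is \emph{unfit} if no graph for it fits all colours.

\begin{thm}\label{thm:local}
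A connected constraint matroid with at least three elements is realisable if and only if it has no unfit torso and no frustrated hinge.
\end{thm}
\begin{proof}
A realisation induces fitting graphs on the torsos by Lemma~\ref{lem:nec}(i). By Lemma~\ref{lem:nec}(ii), each loose colour is seen by exactly one vertex of its hinge. By Lemma~\ref{lem:rigid}, the negative edges are exactly those joining colours seen by different vertices. So there is no odd cycle.

Conversely, choose for each torso a graph fitting all colours. At each hinge, as there is no odd cycle, we can assign the loose colours to the two vertices so that exactly the negative edges join differently assigned colours. We can then attach each lobe so that every loose colour has its anchor at its assigned vertex. This defines a graph $G$ for $M$.

Let $e$ and $e'$ be edges of a colour $f$, and consider the path in the decomposition tree between the parts containing them. With each torso on this path associate the vertex set of a core. With each hinge on it associate both of its vertices if $f$ is strong in one of its lobes. Otherwise $f$ is loose there, and we take the assigned vertex. Each of these sets lies in one component of the graph $(V(G),f)$, and consecutive sets intersect. The first contains the ends of $e$ and the last contains the ends of $e'$. Hence $f$ is connected.
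\end{proof}

\subsection{Circular torsos}
For circuits we combine Observation~\ref{obs:round} with the following theorem, which Safe derived from results of Tucker~\cite{tucker}.

\begin{thm}[{Safe \cite[Section 3.1]{safe}}]\label{thm:safe}
Let $\mathcal R$ be a family of subsets of a finite set $E$. There is no cyclic order of $E$ making all members of $\mathcal R$ intervals if and only if some $Y\subseteq E$ carries one of the following configurations, in which every \emph{row} is the trace on $Y$ of a member of $\mathcal R$ or of its complement.
\begin{enumerate}
\item The \emph{$k$-cycle}, for $k\ge3$: here $Y=\Z_k\cup\{\infty\}$, and the rows are $\{i,i+1\}$ for $i\in\Z_k$.
\item The \emph{tripod}: here $Y=\{a_1,b_1,a_2,b_2,a_3,b_3\}$, and the rows are $\{a_1,a_2,a_3\}$ and the three pairs $\{a_i,b_i\}$.
\end{enumerate}
\end{thm}

\section{The listed constraint matroids are obstructions}\label{sec:verify}
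We say that a network \emph{kills} a short colour that is absent from it, and \emph{kills} a long colour that is strong in it. Contracting either edge of $P_{fg}$ gives a network that kills $f$ or $g$. Contracting $e_h$ in $Q$ gives one that kills $h$.

\begin{lem}\label{lem:two-neck}
Let $f$ and $g$ have given types. Join in a cycle a pearl $B_1$ for $f$ and $g$, a bead $B_2$ that kills neither, and an edge $B_\infty$ carrying just the long colours. The result is unrealisable.
\end{lem}
\begin{proof}
By Observation~\ref{obs:series}, the lobe $B_2\cup B_\infty$ unites $f$ and $g$ if they have the same type, and splits them otherwise. A proper lobe of $B_1$ does the opposite. So the hinge between them is frustrated.
\end{proof}

\begin{prop}\label{prop:listed}
Every listed constraint matroid is an obstruction.
\end{prop}
\begin{proof}
The listed matroids are simple, and contracting a non-empty set of chords disconnects them. So we check that each is unrealisable, and that it becomes realisable when a colour is forgotten or an edge other than a chord is contracted. We merge parallel edges freely.

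\case{The $3$-connected ones.} The colour is disconnected in the unique graph. After one contraction it is connected, or becomes so on reordering a path of length two.

\case{Tetrahedra.} In $T_1$ the torso $K_4$ is unfit. Contracting one edge leaves no unfit torso, and one colour cannot frustrate a hinge.

In $T_2,\dots,T_6$ the hinge at $xy$ is frustrated, while each colour alone is realisable. Contracting $zw$ in $T_2$ or $T_3$ gives a circuit, realised by the cyclic order $f,fg,g,\no$. Contracting an edge of the triangle $yzw$ in $T_4$ gives a theta with paths among $[fg|\no]$, $[fg|g|\no]$, $[g|\no]$ and $[\no]$. In $T_5$ and $T_6$ it gives a theta with paths among $[f|g]$, $[f|fg|g]$, $[\no|g]$ and $[\no]$. These are realised as written. Every other contraction makes one colour connected however the subdivided edges are ordered, and we order them to suit the other colour.

\case{Triskelia.} The ties force a realisation to consist of the three parts joined in a triangle. As $f$ is weak in each part, this contradicts Lemma~\ref{lem:nec}(i). Without $f$, the defining graph is a realisation. The cyclic order $b_2a_2a_1a_3b_3b_1$ respects $f$ and the last two ties. It therefore gives a realisation if the first tie is a colour and is forgotten, or if $a_1$ or $b_1$ is contracted. The other cases are symmetric.

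\case{Odd diatoms.} No torso is unfit, before or after one operation. The frustration graph is an odd cycle in which negative edges may be repeated. Each operation removes a vertex or a positive edge from it, and so destroys all odd cycles.

\case{Tangled thetas.} In Definition~\ref{dfn:tangled}(i), the roundings on the torso containing the path of length four give the $4$-cycle of Theorem~\ref{thm:safe}. Each colour alone is realisable. If an edge of that path is contracted, order the rest of it as $[f|fg|g]$, $[f|\no|g]$, $[fg|g|\no]$ or $[fg|f|\no]$. If the first or second edge of $[f|\no]$ is contracted, use the order $[g|fg|f|\no]$ or $[fg|g|\no|f]$, respectively. In all cases the paths of length two can be turned to suit. The path $[g|\no]$ is symmetric.

In (ii), the roundings on a torso containing a copy of $Q$ give the $3$-cycle. For a colour $h$, put $e_h$ in the middle of every copy of $Q$. As $Q$ and $P_{fg}$ agree on $f,g$, the paths can be turned to form a graph $G_h$ in which $f$ and $g$ are connected. Now contract an edge $e$ other than the chord. Its path then kills some colour, say $h$. If $h$ is short, it has only one edge left. If $h$ is long, it joins the two ends of the theta, and all its edges meet these ends. So $G_h/e$ is a realisation.

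\case{Necklaces.} For $k\ge3$ the roundings give the $k$-cycle, and for $k=2$ we use Lemma~\ref{lem:two-neck}.

Note that a colour which is strong in a pearl is connected there. Arrange the pieces in the order $B_\infty,B_1,\dots,B_k$. For $1\le i<k$, the colour $f_i$ is connected provided that in any pearl among $B_i,B_{i+1}$ it meets the terminal between these two pieces if it is short, and the other terminal if it is long. The two demands on one pearl concern different terminals exactly when the two colours have the same type, so they can be met. This gives a graph $G$ that realises all colours except $f_k$.

In $G/B_\infty$ the same rule can be applied to $f_k$ as well. Next let $e$ be an edge of a piece $B_i$, neither a chord nor a crossbar. Contracting $e$ removes this piece, or makes it kill $f_{i-1}$ or $f_i$. By symmetry we may assume that the piece is $B_1$ and the colour is $f_k$. Then $f_k$ is connected in $G/e$.

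Finally, contracting the crossbar of a diamond $B_1$ leaves two edges in series: $e$, which carries $f_k$ but not $f_1$, and $e'$, which carries $f_1$ but not $f_k$. The order $B_\infty,e,B_2,\dots,B_k,e'$ gives a realisation by the same rule.
\end{proof}

\begin{cor}\label{cor:two}
With two colours there are infinitely many excluded minors for realisability. This remains true if minors are formed as in~\cite{carmIII}, by contracting edges and deleting colourless edges.
\end{cor}
\begin{proof}
Take the odd diatom formed by $[fg|\no]$ and $m\ge2$ copies of $[f|g]$. It has no chord, so contracting any edge or forgetting either colour makes it realisable. Deleting its only colourless edge leaves a coloop, which we attach at the middle vertex of a path $[f|g]$.
\end{proof}

\begin{eg}\label{eg:missing}
Take the tangled theta formed by two copies of $[fg|gh|fh]$ and a colourless chord. It is unrealisable, because the colour missing from the middle edge of a path is disconnected. Make it colour-complete by adding four colours, namely each of the two paths with and without the chord.

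The graphs $G_h/e$ above also realise the new colours. Contracting the chord gives two triangles whose common vertex sees all colours, and this is a realisation too. So every unrealisable minor has the same underlying matroid. That matroid has two circular torsos of size four, so it is not $3$-connected, a diatom or a radiolarian. Each unbalanced hexagon of~\cite{turner} has a colour of size two, whereas all our colours have size at least three. Thus \cite[Theorem 1.3]{turner} fails for this example.
\end{eg}

\section{First steps towards the classification}\label{sec:tools}
\subsection{Toolbox}
A \emph{reduction} of a network is a network obtained from it by contracting and merging edges other than $r$. Absent colours stay absent, and strong colours stay strong. Part (i) of the next lemma also appears in \cite[Section 7]{turner}.

\begin{lem}\label{lem:reduce}
The following hold.
\begin{enumerate}
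\item Every network reduces to a single edge. For any one weak colour $f$, we can prescribe whether this edge carries $f$.
\item Let a proper lobe have a graph that is tame for all colours meeting it. Then it reduces to a path of length two, in which each edge carries the colours seen by its terminal.
\item Let a bead have a graph that is tame for $f$. Then it reduces to a path of length two with a chord, in which $f$ colours one edge of the path and nothing else.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose a bond of $N^+$ containing $r$, contract all edges outside it, and merge. As $N^+$ is connected, the bond can be chosen to meet $f$. As $r$ is not in the closure of $f$, it can instead be chosen to avoid $f$.

(ii) Contract all edges between inner vertices, and merge.

(iii) Let the terminals be $x$ and $y$, and let $xu\in f$. Merge parallel edges. If there is an inner vertex $v\ne u$, then Lemma~\ref{lem:contractible} gives a contractible edge at $v$ that avoids $y$. Contract it and repeat.
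\end{proof}

Suppose that the weak colours of a bead $B$ have been given types. We call $B$ \emph{critical} if every proper reduction of $B$ that is a bead kills one of these colours.

\begin{lem}\label{lem:pearl}
A critical bead with at most one weak colour is a single edge. A critical bead with exactly two weak colours, and with a graph that is tame for both, is a pearl for them up to equivalence.
\end{lem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:reduce}(i). For the second, let $G$ be tame for the weak colours $f$ and $g$. It is simple and $2$-connected. Let $x_f$ be the terminal that sees $f$ if $f$ is short, and the other terminal if $f$ is long. Define $x_g$ likewise.

Suppose that contracting an edge $e$ at an inner vertex $u$ kills $f$. If $f$ is short, then $e$ is its only edge in $G$. If $f$ is long, then $e$ joins $x_f$ to a vertex that sees $f$. In both cases $e=ux_f$ and $u$ sees $f$. By Lemma~\ref{lem:contractible} and criticality, $x_f\ne x_g$, and for every inner vertex $u$ the edges $ux_f$ and $ux_g$ exist and their contractions kill $f$ and $g$, respectively.

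If one of the colours is short, it has a single edge, so there is just one inner vertex. Then $G$ is $P_{fg}$ with a chord. If both are long, then $f$ spans $G-x_f$ and $g$ spans $G-x_g$. An edge between inner vertices must be non-contractible, which happens only if there are exactly two inner vertices and no chord. So $G$ is again a pearl.
\end{proof}

From here to the end of Section~\ref{sec:done}, let $(M,c)$ be an obstruction. By Proposition~\ref{prop:listed}, if $(M,c)$ has a listed minor then it is that minor.

\subsection{One colour}
\begin{lem}\label{lem:one}
If $(M,c)$ has only one colour $f$, then it is listed.
\end{lem}
\begin{proof}
No hinge is frustrated, so some torso $W$ is unfit. Let $H$ be a graph for $W$. By Observation~\ref{obs:round} there are three cases.

\case{Case 1.} $W$ is a circuit. Then it has at least three weak edges, since two could be placed on either side of the strong edges. Choose three. Contracting all branches except two of these gives a realisable minor, so each of the three branches has a tame graph by Lemma~\ref{lem:nec}(ii). Apply Lemma~\ref{lem:reduce}(iii) to them and contract the other branches. We obtain the triskelion with three chords.

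\case{Case 2.} $W$ is $3$-connected and some rounding is disconnected. By Lemma~\ref{lem:reduce}(i), $W$ coloured by this rounding is a minor of $(M,c)$. Apply Theorem~\ref{thm:carm}.

\case{Case 3.} $W$ is $3$-connected, no edge is strong, and the weak edges form a triangle $xyz$. Contracting the branches of all edges of $H-x$ gives a realisable minor, and likewise for $y$. So each weak branch has a tame graph by Lemma~\ref{lem:nec}(ii). In each of them, reduce one lobe meeting $f$ to $[f|\no]$. Reduce their other lobes, and all other branches, to colourless edges.

Every component of $H-\{x,y,z\}$ is adjacent to all of $x,y,z$. Contract one component to a vertex $w$ and the others onto $x$. We obtain $T_1$, possibly with colourless chords. If there is a chord, say $xy$, then contracting $zw$ gives the triskelion with three chords.
\end{proof}

\section{A close look at unfit torsos}\label{sec:circ}
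In this section $(M,c)$ has at least two colours. Each colour alone is then realisable, so every unfit torso is a circuit, and each colour has at most two weak edges on it.

\begin{lem}\label{lem:unfit}
Let $W$ be an unfit torso. Then either $(M,c)$ is listed, or the following holds. There are exactly three colours, and $W$ consists of an edge $d$ that is weak for all of them and three real edges. For suitable types, the real edges form $Q$ and $B_d$ is critical.
\end{lem}
\begin{proof}
By Observation~\ref{obs:round}, Theorem~\ref{thm:safe} applies to the family of all roundings. Contracting branches and using minimality, we obtain:
\begin{itemize}
\item[(a)] No proper subset of $E(W)$ carries a configuration from Theorem~\ref{thm:safe}.
\end{itemize}
So there is a configuration on $E(W)$. For each row choose a colour, its \emph{owner}, and a rounding of that colour which is the row or its complement. For any such choice we have:
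\begin{itemize}[itemsep=0pt]
\item[(b)] Every colour is an owner, since any other colour could be forgotten.
\item[(c)] If the owner of a row $R$ is weak at $e$, then $R\triangle\{e\}$ or its complement is also a rounding.
\item[(d)] Suppose that each colour weak at $e$ owns only one row. Call it short if its chosen rounding contains $e$, and long otherwise. Then $B_e$ is critical, since a reduction to a bead that kills none of these colours preserves the configuration. In particular, if at most one colour is weak at $e$, then $e$ is real.
\end{itemize}

\begin{claim}\label{clm:neck}
If the configuration is a $k$-cycle and the owner of each row is weak only within that row, then $(M,c)$ is a necklace.
\end{claim}
\begin{cproof}
No colour is weak at $\infty$. So two rows with a common owner could differ only in its weak edges, which lie in both rows. Hence the owners are distinct. At most two colours are weak at an edge $i$. They are also weak in the complement of $B_i$, because a row and its complement both have at least two elements. As $k\ge3$, any two colours are realisable together. So $B_i$ has a graph that is tame for its weak colours, and by (d) and Lemma~\ref{lem:pearl} it is an edge or a pearl. The edge $\infty$ is real by (d).
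\end{cproof}

\case{Case 1.} The configuration is the tripod. Suppose that the owner of $\{a_1,b_1\}$ is weak outside this pair, by symmetry at $a_2$. Then by (c) the set $\{b_1,a_2,b_2,a_3\}$ carries a $3$-cycle, with rows $\{b_1,a_2\}$, $\{a_2,a_3\}$ and $\{a_3,b_1\}$. Suppose that the owner of $\{a_1,a_2,a_3\}$ is weak somewhere, by symmetry at $a_3$. Then $E(W)-b_3$ carries a $4$-cycle, with rows $\{a_1,b_1\}$, $\{b_1,b_2\}$, $\{b_2,a_2\}$ and $\{a_2,a_1\}$. Both conclusions contradict (a).

So the owners of the pairs are weak only within them, and the owner of the triple is nowhere weak. It follows that the four owners are distinct. By (d) all edges are real, and $(M,c)$ is a triskelion.

\case{Case 2.} The configuration is a $k$-cycle with $k\ge4$. Suppose that the owner of $\{k,1\}$ is weak at $j$, where $1<j<k$. By reflecting we may assume $j\ge3$. Then $\{1,\dots,j,\infty\}$ carries a $j$-cycle, contrary to (a). So each owner is weak only within its row or at $\infty$.

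By Claim~\ref{clm:neck} we may assume that the owner $f$ of $\{2,3\}$ is weak at $\infty$. On the set $\{1,2,3,4,\infty\}$ the complement of $\{2,3,\infty\}$ is $\{4,1\}$, so $k=4$ by (a). We make $f$ the owner of $\{4,1\}$ too. Then $f$ is weak only at $\infty$.

Suppose first that the owners of $\{1,2\}$ and $\{3,4\}$ are not weak at $\infty$. Then they are distinct, and the edges $1,2,3,4$ are real by (d). A realisation of $f$ alone gives a graph for $B_\infty$ that is tame for $f$. Lemma~\ref{lem:reduce}(iii) now yields a triskelion with one chord.

Otherwise, as before, we may take a single colour $g$, weak only at $\infty$, to own both $\{1,2\}$ and $\{3,4\}$. The edges $1,2,3,4$ are real and form $[f|fg|g|\no]$. Contracting this path to $[f|g]$ or to $[fg|\no]$ gives realisable minors. Hence $B_\infty$ has a graph that is tame for both colours, and by Lemma~\ref{lem:rigid} none of its lobes meets both. Reduce one lobe to $[f|\no]$, one to $[g|\no]$, and the others to colourless edges. We obtain a tangled theta.

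\case{Case 3.} The configuration is a $3$-cycle. Then $W$ has four edges, and the rows represent the three partitions of $E(W)$ into two pairs.

\smallskip\noindent\textit{Subcase 3a.} Some colour $f$ has roundings from two of the partitions, say $\{a,b\}$ and $\{a',b\}$. Then $a$ and $a'$ are weak for $f$, the edge $b$ is strong, and the fourth edge $b'$ is absent. Let $f$ own these two rows. The third is owned by a colour $g\ne f$, with rounding $\{a,a'\}$ or $\{b,b'\}$. By (d), $b$ and $b'$ are real.

Suppose that $g$ is weak at $a$. We have $f(b')<f(a')<f(b)$ and $g(a')\ne g(b)=g(b')$. By Observation~\ref{obs:series}, the complement of $B_a$ unites $f$ and $g$ in one of the minors $M/b$ and $M/b'$, and splits them in the other. Both minors are realisable, so no lobe of $B_a$ meets both colours. Reduce each lobe that meets $g$ to an edge, which carries $g$ exactly when the chosen rounding contains $a$. The result is a bead in which $f$ is still weak, so the configuration survives. This contradicts minimality.

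So $g$ is weak at neither $a$ nor $a'$. As $f$ alone is realisable, Lemma~\ref{lem:reduce}(iii) applies to $B_a$ and $B_{a'}$. It yields a triskelion with two chords.

\smallskip\noindent\textit{Subcase 3b.} No colour has roundings from two partitions. Then there are three distinct owners. By (c), the weak edges of each lie within one pair of its partition. Choose such a pair for each colour. If the three pairs form a triangle, take them as the rows and apply Claim~\ref{clm:neck}. Otherwise they share an edge $d$, and the other three edges are real by (d). If some colour is not weak at $d$, it is nowhere weak, and choosing its other pair produces a triangle. So all three colours are weak at $d$, and the types given by (d) are as required.
\end{proof}

\begin{lem}\label{lem:theta}
If $(M,c)$ has at least two colours and an unfit torso, then it is listed.
\end{lem}
\begin{proof}
Suppose not. Then every unfit torso has the second outcome of Lemma~\ref{lem:unfit}. Fix one, with its types, its path $Q$ and its critical bead $D=B_d$. No colour is strong in a lobe $L$ of $D$. Any two colours $f,g$ are realisable together. So if $L$ meets both, then $L$ has a graph that is tame for both, and it agrees on $f,g$ with $Q$, and hence with $P_{fg}$.

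Suppose that $L$ meets all three colours. It splits exactly the pairs of equal type, and there are one or three such pairs. But among three anchors on two vertices, an even number of pairs differ. So the first torso of $L$ is unfit, and by Lemma~\ref{lem:unfit} $L$ is the path $Q$ for some choice of types. By agreement, these are our types or their opposites. In particular $L$ is not a bead, so $L\ne D$.

Thus $D$ has at least two lobes, and it remains a bead when a lobe is reduced. By criticality, every proper reduction of a lobe kills a colour that meets that lobe. By Lemma~\ref{lem:reduce}, a lobe meeting at most one colour is therefore a colourless edge, and a lobe meeting just $f$ and $g$ is $P_{fg}$. The path $Q$ with opposite types does not occur, since contracting one of its edges kills nothing.

Finally, if a short colour met two lobes of $D$, we could contract its edge in one of them, and the resulting bead would kill nothing. So $(M,c)$ is a tangled theta, a contradiction.
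\end{proof}

\section{A close look at frustrated hinges}\label{sec:hinge}
In this section $(M,c)$ has no unfit torso, and therefore has a frustrated hinge. Any lobe meeting two loose colours unites or splits them.

\begin{lem}\label{lem:many}
If there are at least three colours, then $(M,c)$ is an odd diatom.
\end{lem}
\begin{proof}
Take a shortest odd cycle at a frustrated hinge. By minimality it contains all the colours, say $f_1,\dots,f_k$ in this order. As $k\ge3$, parallel edges of the frustration graph have the same sign. No edge joins non-consecutive colours, since it would lie on a shorter odd cycle. No lobe meets three colours either: these would span a triangle with an even number of negative edges, which the previous two statements exclude.

Any two colours are realisable together. So by Lemmas~\ref{lem:nec}(ii) and~\ref{lem:reduce}(ii), each lobe meeting two colours reduces to whichever of $[f_i|f_{i+1}]$ and $[f_if_{i+1}|\no]$ it agrees with. Reduce all other lobes, and all but one copy of each $[f_if_{i+1}|\no]$, to colourless edges. After merging we have an odd diatom.
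\end{proof}

\begin{lem}\label{lem:twocol}
If there are exactly two colours $f$ and $g$, then $(M,c)$ is listed.
\end{lem}
\begin{proof}
We may assume that no minor of $(M,c)$ is equivalent to a necklace or an odd diatom.

\begin{claim}\label{clm:path}
Let $L$ be a lobe of a frustrated hinge that meets both colours, and suppose that the other lobes together form a bead $B$. Then $L$ is $[f|g]$ or $[fg|\no]$.
\end{claim}
\begin{cproof}
No proper reduction of $L$ is a lobe that agrees with $L$, as the hinge would remain frustrated. Let $H$ be a graph for the first torso of $L$ that fits both colours, and let $r=xy$. Contract the branches of all edges of the connected graph $H-x-y$. This turns $L$ into a series composition of two beads $B_x$ and $B_y$, formed by the branches at $x$ and at $y$.

If $f$ has anchor $x$, then $f(B_x)>f(B_y)$. Indeed, either its core has an edge at $x$ and none at $y$, or its core is $\{x\}$ and all its weak edges meet $x$. The same holds for $g$, and with $x$ and $y$ exchanged. By Observation~\ref{obs:series} the new lobe agrees with $L$, so it equals $L$.

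Call a colour short if its anchor is $x$, and long otherwise. Reducing $B_x$ to a bead that kills no colour preserves these inequalities, so $B_x$ is critical. So is $B_y$, with the opposite types. By Lemma~\ref{lem:pearl} we are done unless both colours are weak in one of them, say in $B_x$. Then $B_y$ is an edge carrying just the long colours.

Contracting $B_y$ gives a realisable minor. So $B_x$ and $B$ have graphs that are tame for both colours, and $B_x$ is a pearl. By Lemma~\ref{lem:two-neck} and minimality, $B$ is critical, so it is a pearl too. Then $(M,c)$ is a necklace, contrary to our assumption.
\end{cproof}

If a frustrated hinge had three or more lobes, Claim~\ref{clm:path} would apply to each lobe meeting both colours, and we would obtain an odd diatom as in Lemma~\ref{lem:many}. So every frustrated hinge has two lobes. One of them is a bead, and the other is then a path of length two.

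Fix such a hinge, with bead $L$ and path $P$. Let $H$ be the graph for the first torso of $L$, which is $3$-connected, and let $r$ be the edge of $H$ with branch $P$.

\begin{claim}\label{clm:second}
Let $e\ne r$ be an edge of $H$ that is not real. Then we can write $r=xy$ and $e=xz$ so that each colour is either
\begin{enumerate}
\item \emph{small}: it is weak at $r$ and $e$ and absent from all other edges of $H$; or
\item \emph{large}: it is weak at $r$ and $e$, and its core contains $y$ and $z$ but not $x$.
\end{enumerate}
Moreover, $B_e$ is a copy of $P$.
\end{claim}
\begin{cproof}
Reduce $B_e$ to a single edge. Then $H$ still fits both colours, and a colour that stays weak in $L$ keeps its anchor. By minimality, some colour ceases to be weak in $L$. This colour was weak at $e$. Either it has become absent at $e$, and $e$ was its only non-absent edge in $H-r$; or it has become strong at $e$, and $e$ joins its core to the other end of $r$. In both cases $e$ is adjacent to $r$. In the first the colour is small, and in the second it is large. A colour cannot be both.

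By Lemma~\ref{lem:reduce}(i), we can thus choose the reduction so that any one given colour stays weak in $L$. Hence both colours are small or large. In particular no edge at $x$ is strong for either colour.

Some lobe of $B_e$ meets both colours. Otherwise we could apply Lemma~\ref{lem:reduce}(i) to the lobes separately and keep both colours weak in $L$. Contracting the branches of all edges of $H-x$ gives a realisable minor, in which this lobe and $P$ lie at one hinge and both colours are loose. So this lobe agrees with $P$.

The anchors of $f$ and $g$ in $H$ coincide at $e$ if and only if they coincide at $r$. Therefore the hinge at $e$ is frustrated too. It has two lobes, and Claim~\ref{clm:path} shows that $B_e$ is a copy of $P$.
\end{cproof}

\case{Case 1.} All edges of $H$ other than $r=xy$ are real. Then $H-r$ is a $2$-connected graph for $L$ that is tame for both colours. No edge between its inner vertices is contractible in $H-r$. Otherwise contracting it would give a proper lobe that is a bead and agrees with $L$. By Lemma~\ref{lem:contractible}, every inner vertex is adjacent to both $x$ and $y$. The inner vertices induce a connected graph, whose edges would be contractible if it had three or more vertices. So $H=K_4$, with inner vertices $z$ and $w$.

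If neither $z$ nor $w$ sees both colours, then $(M,c)$ is $T_2$ or $T_3$. So suppose that $z$ sees both. If $w$ sees both and the anchors differ, then $L$ is a diamond and $(M,c)$ is a necklace. Otherwise all colours seen by $w$ have the same anchor, say $x$, and contracting $xw$ gives an odd diatom. Both outcomes were excluded.

\case{Case 2.} Some edge $e\ne r$ is not real. Write $r=xy$ and $e=xz$ as in Claim~\ref{clm:second}. If there is a third such edge, then by that claim both colours are large, and the third edge also meets $x$.

Let $w$ be a neighbour of $x$ other than $y$ and $z$. Applying Lemma~\ref{lem:contractible} repeatedly at the other vertices, we contract the $2$-connected graph $H-x$ to a triangle on $y,z,w$. The edges at $x$ remain non-strong, and the anchors are unchanged. So the hinge containing $P$ remains frustrated, and by minimality $H=K_4$.

If $xw$ is not real, then both cores contain $y$, $z$ and $w$, and we have $T_6$. Otherwise $xw$ is colourless. If neither core contains $w$, contracting $xw$ gives a necklace with two pearls, in which the long colours are the large ones. If both cores contain $w$, contracting $yz$ gives an odd diatom. So exactly one core contains $w$, say that of $g$. We have $T_4$ if $f$ is small and $T_5$ if $f$ is large.
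\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:done}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every listed constraint matroid is an obstruction by Proposition~\ref{prop:listed}. Conversely, let $(M,c)$ be an obstruction. If it has one colour, it is listed by Lemma~\ref{lem:one}. If it has more colours and an unfit torso, it is listed by Lemma~\ref{lem:theta}. Otherwise it has a frustrated hinge by Theorem~\ref{thm:local}, and it is listed by Lemma~\ref{lem:many} or Lemma~\ref{lem:twocol}.
\end{proof}

\section{Disconnected constraint matroids}\label{sec:disc}
\subsection{Overview}
Let $(M,c)$ be any constraint matroid and $B$ a component of $M$. Call two other components adjacent if they share a colour that does not meet $B$. The classes of the equivalence relation generated by adjacency are the \emph{quasibranches} at $B$. A set of colours meeting $B$ is \emph{linked at $B$} if some one quasibranch meets all of them. Quasibranches, the auxiliary loops in Lemma~\ref{lem:good}, and the idea of taking unions of two linked colours come from \cite[Section 11]{turner}.

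\begin{dfn}[Rainbow]
Let $G$ be a simple $2$-connected graph. Let $I_1,\dots,I_k$, with $k\ge3$, be independent sets that cover $V(G)$, such that none of them is redundant and each $G-I_j$ is connected. For each $j$, let the colour $f_j$ be the edge set of a connected spanning subgraph of $G-I_j$. The resulting constraint matroid is a \emph{rainbow}.
\end{dfn}

Rainbows are special cases of the `rainbow arrangements' of \cite[Appendix C]{turner}, which generalise examples in~\cite{carmIV}. The smallest is the \emph{rainbow triangle}, whose three colours are its three edges.

\begin{dfn}\label{dfn:tether}
Suppose that every element of $M$ outside a component $B$ is a loop or a coloop.
\begin{enumerate}
\item $(M,c)$ is a \emph{tethered obstruction} if there is a listed constraint matroid $(B,d)$ each of whose colours has the form $p\cap B$ or $(p\cup q)\cap B$, where $p,q$ are colours of $c$ and $\{p,q\}$ is linked at $B$.
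\item $(M,c)$ is a \emph{tethered rainbow} if the set of all colours meeting $B$ is linked at $B$, and their traces make $B$ a rainbow.
\end{enumerate}
\end{dfn}

\begin{dfn}[Double triangle]
Take the direct sum of two triangles $\{e_1,e_2,e_3\}$ and $\{e_1',e_2',e_3'\}$. For each $i$ take a sequence from $e_i$ to $e_i'$ whose inner terms, if there are any, are new loops or coloops. Let the colours be the pairs of consecutive terms. The result is a \emph{double triangle}.
\end{dfn}

\subsection{Good components and rainbows}
A component $B$ is \emph{good} if it has a graph in which the trace of every colour is connected, and every set of colours linked at $B$ is seen by a single vertex. Otherwise it is \emph{bad}. Components of rank at most one are good.

\begin{lem}\label{lem:good}
A constraint matroid is realisable if and only if all its components are good.
\end{lem}
\begin{proof}
Let $G$ be a realisation. By identifying vertices we may assume that $G$ is connected. Contracting all edges outside a component $B$ leaves the trace of each colour connected, and maps every other component to a single vertex of $B$. Adjacent components go to the same vertex, and hence so does each quasibranch. That vertex sees, in $B$, every colour that meets both $B$ and the quasibranch.

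For the converse we use induction on the number of components that are not loops. If there are none, put all loops at one vertex. Otherwise let $B$ be such a component. For each quasibranch $R$ at $B$, let $D_R$ be the set of colours meeting both $B$ and $R$. Let $R^+$ consist of $R$ and a new loop with the colours $D_R$.

A set that is linked in $R^+$ at a component of $R$ is also linked there in $M$, since $B$ can take the place of the loop. So all components of $R^+$ are good, and $R^+$ has a realisation by induction. Take a graph showing that $B$ is good. For each $R$, identify the vertex of the new loop with a vertex of $B$ that sees $D_R$, and delete the loop. A colour that misses $B$ lies in a single quasibranch, so the result is a realisation.
\end{proof}

The next lemma is implicit in \cite[Section 11.3]{turner}. We give a direct proof by counting.

\begin{lem}\label{lem:helly}
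Let $f_1,\dots,f_k$ be non-empty connected edge sets in a loopless graph $G$. Suppose that any two share a vertex, but no vertex sees them all. Then there is no graph $G'$ for $M(G)$ in which they are all connected and are all seen by one vertex.
\end{lem}
\begin{proof}
We may assume that every proper subfamily has a common vertex in $G$. Let $U_j$ be the subspace spanned by the edges of $f_j$ in the quotient of $\mathbb F_2^{E(G)}$ by the cycle space. Put
\[
s=\sum_{\no\ne J\subseteq[k]}(-1)^{|J|+1}\dim\bigcap_{j\in J}U_j,
\]
and let $\rho$ be the rank of $f_1\cup\dots\cup f_k$. Both numbers depend only on the matroid and the sets $f_j$.

Consider any graph for $M(G)$ in which the $f_j$ are connected and have pairwise intersecting vertex sets $V_j$. The boundary map identifies $U_j$ with the space of even subsets of $V_j$. So $\bigcap_{j\in J}U_j$ has dimension $|\bigcap_{j\in J}V_j|-1$ if this intersection of vertex sets is non-empty, and dimension $0$ otherwise. By inclusion--exclusion,
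\[
\sum_{\no\ne J\subseteq[k]}(-1)^{|J|+1}\Bigl(\Bigl|\bigcap_{j\in J}V_j\Bigr|-1\Bigr)=|V_1\cup\dots\cup V_k|-1=\rho .
\]
Thus $G$ gives $s=\rho+(-1)^{k+1}$, whereas $G'$ would give $s=\rho$.
\end{proof}

\begin{prop}\label{prop:rainbow}
A rainbow together with one loop carrying all its colours is unrealisable, and all its proper minors are realisable. Every simple $2$-connected graph carries a rainbow.
\end{prop}
\begin{proof}
Each $I_j$ contains a vertex that lies in no other $I_i$, and this vertex sees all colours except $f_j$. No vertex sees all colours. So Lemmas~\ref{lem:good} and~\ref{lem:helly} give unrealisability.

If $f_j$ is forgotten, place the loop at that vertex of $I_j$. If an edge $uv$ is contracted, place it at the new vertex. This works because $u$ or $v$ sees each colour, the sets $I_j$ being independent. If the loop is contracted, $G$ is a realisation. For the last statement, take the sets $I_j$ to be the singletons.
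\end{proof}

\subsection{The proof of Theorem~\ref{thm:general}}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
In a graph showing that a component is good, the union of the traces of two linked colours is connected. So tethered obstructions have a bad component. So do tethered rainbows and double triangles, by Lemma~\ref{lem:helly}. All are therefore unrealisable.

Conversely, let $(M,c)$ be unrealisable with all proper minors realisable. It has no parallel edges, and by Lemma~\ref{lem:good} it has a bad component $B$. If $B$ is contracted to a smaller connected matroid, then linked colours that still meet it remain linked. Forgetting a colour that meets $B$ does not change the quasibranches at $B$.

\begin{claim}\label{clm:core}
The component $B$ satisfies condition (i) or (ii) of Definition~\ref{dfn:tether}.
\end{claim}
\begin{cproof}
Let $d$ consist of the traces on $B$ of all colours and of all unions of two linked colours. Suppose that $(B,d)$ is unrealisable. Then it has a listed minor by Theorem~\ref{thm:main}. Performing the same contractions and mergers in $M$ leaves a bad component. By minimality there were none, and (i) holds.

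Now let $G$ realise $(B,d)$. As $B$ is bad, some linked set $D$ is seen by no single vertex of $G$. Choose $D$ minimal. Its colours pairwise share a vertex, so $|D|\ge3$. By Lemma~\ref{lem:helly}, $D$ alone makes $B$ bad, so no other colour meets $B$. It remains to show that for each $f\in D$ the vertices not seeing $f$ are independent.

Suppose that neither end of an edge $uv$ sees $f$. Let $C$ be the component of $G-u-v$ containing the trace of $f$. Contract the connected graph $G-V(C)$ to one vertex. The result is $2$-connected. Every colour of $D$ shares a vertex with $f$, so it keeps an edge. The colours are still connected and still pairwise share a vertex. The new vertex does not see $f$, so still no vertex sees all of $D$. By Lemma~\ref{lem:helly}, this proper minor has a bad component, a contradiction.
\end{cproof}

If all other components are single elements, we are done. Otherwise we use the following claim, which holds for every choice of the bad component $B$.

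\begin{claim}\label{clm:other}
Every component $B'\ne B$ with more than one element is a rainbow triangle whose three colours are linked at $B'$.
\end{claim}
\begin{cproof}
Suppose that some quasibranch $R$ at $B'$ does not contain $B$. Every colour meeting both $R$ and a component outside $R$ meets $B'$. So $B'$ can take the place of the members of $R$ in linking colours at $B$. Hence $B$ stays bad when all of $R$ is contracted, contrary to minimality. Thus there is only one quasibranch at $B'$. A colour contained in $B'$ could be forgotten, so the set of all colours meeting $B'$ is linked at $B'$.

Take a graph for $B'$. Contracting a contractible edge must remove some colour from $B'$, as otherwise $B$ stays bad. So each contractible edge is by itself the trace of a colour. By Lemma~\ref{lem:contractible}, the contractible edges contain a cycle. Deleting three edges of this cycle leaves three paths, which we extend to a partition of the vertices into three connected sets. Contract these sets and merge. Of the colours meeting $B'$, keep only three whose traces were the three chosen edges. This gives a rainbow triangle with linked colours, which is bad. By minimality it is $B'$ itself.
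\end{cproof}

Let $B'$ be such a component, with colours $p_1,p_2,p_3$. It is bad, so by Claim~\ref{clm:other} with the roles exchanged, $B$ is a rainbow triangle too. Let $\Gamma$ be the bipartite incidence graph of components and colours. As $p_1,p_2,p_3$ are linked at $B'$, there is a tree $S$ in $\Gamma-B'$ whose leaves are exactly $p_1,p_2,p_3$.

Any minor that preserves $B'$ and such a tree is unrealisable. So every such tree spans $\Gamma-B'$. It also contains all three edges of $\Gamma$ at $B$, because contracting one element of $B$ removes only one of these. Hence $S$ consists of three paths starting at $B$. Any further edge of $\Gamma-B'$ would give another such tree, by shortening one path or by attaching it to another path. That tree would miss a vertex or an edge at $B$.

Therefore $\Gamma-B'=S$. Every component other than $B$ and $B'$ meets exactly two colours, so it is a single element by Claim~\ref{clm:other}. Thus $(M,c)$ is a double triangle.
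\end{proof}

\appendix
\section{Translating the $3$-connected case}\label{app}
Carmesin \cite[Theorem 2.1]{carmIII} proves the following. From a $3$-connected graph with one disconnected colour, one can reach one of six coloured graphs by contracting edges, deleting colourless edges and merging parallel edges. Up to equivalence these six are the three of Theorem~\ref{thm:carm}, since four of them are prisms.

To deduce Theorem~\ref{thm:carm} we argue as in \cite[Appendix B]{turner}. Forget all colours but one disconnected one. Follow Carmesin's operations, but keep the edges that he deletes, and contract each vertex that he would isolate towards the surviving vertices. This gives one of the three graphs, possibly with additional colourless edges, which after merging join non-adjacent vertices.

Suppose that the wheel has rim $abcd$, with $ab$ and $cd$ coloured, and an additional edge $ac$. Contract the spoke at $b$. Suppose that the prism has triangles $a_1a_2a_3$ and $b_1b_2b_3$, edges $a_ib_i$, and an additional edge $a_1b_2$. Contract $a_2a_3$ and $b_1b_3$. In both cases we obtain $K_4$ with two disjoint edges coloured.

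\end{document}
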